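# Footballs do not tear: an elementary proof of the Braungardt–Kotschick theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braungardt and Kotschick proved that every football pattern on the sphere is a branched cover of the standard football, branched only in the vertices. We give a short proof that uses no groups, no homotopy and no covering space theory. Lay the faces of the pattern on the standard ball one at a time. The edges that get torn contain no cycle, and no vertex meets exactly one of them. So nothing is torn.

## 1. Introduction

A *map* on the sphere is a finite connected embedded graph. Equivalently, it presents the sphere as finitely many polygons, the *faces*, whose sides are glued in pairs to form the *edges*. We allow loops, multiple edges and faces glued to themselves.

A *football pattern* is a map whose faces are black pentagons and white hexagons, such that

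- every side of a pentagon is glued to a hexagon, and
- the sides of every hexagon are glued alternately to pentagons and to hexagons.

The *standard football* is the truncated icosahedron. It is *trivalent*, meaning that every vertex has valence 3. We need no other property of it.

**Theorem** (Braungardt–Kotschick [1, Theorem 2]). *Let $P$ be a football pattern on $S^2$. Let $Q$ be the standard football, or any trivalent football pattern on $S^2$. Then $P$ is the preimage of $Q$ under a branched covering $S^2\to S^2$ that is branched only in vertices. Equivalently, the coloured dual ribbon graph of $P$ is a finite covering of that of $Q$.*

### Previous work

The only proof of this theorem that I know is the one in [1]; see [2] for an expository account. It observes that the colours around a vertex run black, white, white, black, white, white, and so on. It passes from this local fact to the global statement in four stages.

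1. The dual graphs of $P$ and $Q$ have a common universal cover, an infinite ribbon tree $T$.
2. The stabiliser in $\operatorname{Aut}(T)$ of a boundary component of $T$ is generated by a translation, which is a deck transformation over the dual of $Q$.
3. Deck groups are identified with fundamental groups, and an inclusion of deck groups gives a covering.
4. The fundamental group of a spherical ribbon graph is generated by conjugates of boundary loops.

The computation of $\operatorname{Aut}(T)$ by Bass–Serre theory, also in [1], is not essential to that proof.

There are analogous results for Platonic solids. Fisk [3, §I.5] and Izmestiev [4, §2.3] roll a solid along paths in a triangulation. They obtain a monodromy homomorphism from the fundamental group to the symmetry group of the solid. Pakovich [5, Theorem 3.1] factors rational functions through the Belyi functions of the Platonic solids, using analytic continuation and the monodromy theorem. All these arguments continue a local identification along every path, and then show that the result does not depend on the path.

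### What is new

The contribution of this note is the proof. It keeps the local observation of [1] (Step 1 below) and dispenses with all four stages above. Each face is placed exactly once, so no two paths are ever compared. The symmetry and uniqueness of the standard football are not used; they come out as corollaries.

Beyond the definitions, the proof rests on two facts:

- A cycle in a graph embedded in the sphere separates the sphere into two regions (the Jordan curve theorem).
- A finite graph with at least one edge and no cycle has a vertex of degree one.

Placing faces next to one another is the rolling idea of [3, 4]. Step 3 is the classical observation behind von Staudt's proof of Euler's formula [6]: the edges not crossed by a spanning tree of the dual graph contain no cycle. That observation could also be used to prove statement 4 above. The saving comes from applying it directly to the faces, which makes both statement 4 and the apparatus of statements 1–3 unnecessary.

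## 2. The proof

Orient both spheres and direct the sides of every face anticlockwise. For a side $s$ of $P$ or of $Q$, let $\nu s$ be the next side of the same face, and let $\bar s$ be the side glued to $s$. Thus $s$ and $\bar s$ run along the same edge in opposite directions. Put
$$\rho s=\nu\bar s .$$
This is the next side around the starting vertex of $s$. The sides starting at a vertex of valence $d$ form one cycle of $\rho$, of length $d$. In particular, $\rho^3=\mathrm{id}$ on $Q$.

**Step 1. Every valence in $P$ is divisible by 3.**

The *type* of a side $s$ is the colour of its face followed by the colour of the face of $\bar s$. It is $bw$, $wb$ or $ww$. Passing from $s$ to $\bar s$ reverses the two letters. By the definition of a football pattern, $\nu$ preserves $bw$ and exchanges $wb$ with $ww$. Hence $\rho$ permutes the types cyclically,
$$bw\to ww\to wb\to bw,$$
and every cycle of $\rho$ has length divisible by 3.

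**Step 2. Lay the faces of $P$ on $Q$.**

Let $s$ be a side of $P$ and $t$ a side of $Q$ of the same type. To *lay* the face of $s$ with $s\mapsto t$ means to set $f(\nu^i s)=\nu^i t$ for all $i$. This is well defined because the two faces have the same number of sides, and it preserves types.

Begin by laying one face in any way. While unlaid faces remain, connectedness gives a side $s$ of a laid face such that $\bar s$ belongs to an unlaid face. Lay that face *across* this edge, that is, with $\bar s\mapsto\overline{f(s)}$. We end with a type-preserving function $f$ from the sides of $P$ to the sides of $Q$, satisfying $f\nu=\nu f$.

Call an edge $\{s,\bar s\}$ of $P$ *intact* if $f(\bar s)=\overline{f(s)}$, and *torn* otherwise. The condition is symmetric in $s$ and $\bar s$. Every edge across which a face was laid is intact. Applying the bijection $\nu$ to the condition gives
$$\text{the edge of } s \text{ is intact}\iff f(\rho s)=\rho f(s). \tag{$*$}$$

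**Step 3. The torn edges contain no cycle.**

Any cycle of edges of $P$, including a loop or a pair of parallel edges, separates the sphere into two regions. The initial face lies in one of them. The first face to be laid from the other region was laid across an edge of the cycle, and that edge is intact.

**Step 4. No edge is torn.**

Suppose some edge is torn. By Step 3, the graph of torn edges has a vertex $v$ of degree one. Let $d$ be the valence of $v$ in $P$, and let $s$ be the side that starts at $v$ along the torn edge. The sides $\rho s,\dots,\rho^{d-1}s$ lie on intact edges, so $(*)$ gives
$$f(s)=f(\rho^d s)=\rho^{d-1}f(\rho s).$$
Since $3\mid d$ and $\rho^3=\mathrm{id}$ on $Q$, applying $\rho$ gives $\rho f(s)=f(\rho s)$. By $(*)$, the edge of $s$ is intact, a contradiction.

**Conclusion.** The function $f$ preserves colours and commutes with $\nu$ and with $s\mapsto\bar s$. It remains to read this in the two languages of the theorem.

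The dual ribbon graph has the faces as its vertices and the sides as its half-edges. The half-edges are cyclically ordered by $\nu$ and paired by $s\mapsto\bar s$. So $f$ is a morphism of finite connected coloured ribbon graphs that is bijective on the half-edges at each vertex. That is, $f$ is a finite covering.

For the branched covering, regard all faces as regular polygons with unit sides, glued isometrically. Then $f$ prescribes an orientation-preserving isometry from each face of $P$ to a face of $Q$ of the same colour. No edge is torn, so these isometries fit together to give a continuous map $S^2\to S^2$, under which $P$ is the preimage of $Q$. This map is a local homeomorphism inside faces. The same holds at interior points of edges, where the two half-discs go to the two half-discs. At a vertex of valence $d$, the relation $f\rho=\rho f$ shows that the $d$ corners wrap $d/3$ times around the image vertex, as under $z\mapsto z^{d/3}$. So the map is a branched covering, branched only in vertices. ∎

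## 3. Consequences of the proof

Nothing in this section is needed for the theorem. A *covering* now means a function on sides that preserves colours and commutes with $\nu$ and with $s\mapsto\bar s$. An *isomorphism* is a bijective covering.

### Uniqueness and symmetry

**Corollary 1.** *Let $P$ and $Q$ be as in the theorem. For sides $s$ of $P$ and $t$ of $Q$ of the same type, there is exactly one covering $P\to Q$ with $s\mapsto t$. Consequently:*

1. *every trivalent football pattern on $S^2$ is isomorphic to the standard football;*
2. *the automorphisms of the standard football act simply transitively on its sides of each type;*
3. *every football pattern on $S^2$ covers the standard football in exactly 60 ways.*

*Proof.* For existence, begin Step 2 with $s\mapsto t$. A covering with $s\mapsto t$ must agree with each successive laying, which gives uniqueness.

If $P$ is also trivalent, there is a covering $Q\to P$ with $t\mapsto s$. Both composites fix a side, so by uniqueness they are identities. This proves 1 and 2. For 3, the standard football has $12\cdot5=60$ sides of type $bw$. ∎

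### Other polygons

Replace the pentagons by black $k$-gons and the hexagons by white $2m$-gons, where $k\ge3$ and $m\ge2$. These are the generalised patterns of type $(k,2m,2)$ in [1].

**Corollary 2** ([1, Theorem 5]). *If a spherical pattern of type $(k,2m,2)$ exists, then there is a unique one with the fewest faces. Every spherical pattern of this type is a branched cover of it, branched only in vertices.*

*Proof.* Section 2 never used the values 5 and 6, only that faces of the same colour have the same number of sides. So it applies as soon as we have a trivalent pattern $Q$ of the given type.

Take any spherical pattern of this type, with $V$ vertices, $E$ edges and $F$ faces. By Step 1 it has the same number $N$ of sides of each of the three types, and $V\le N$. Also $E=3N/2$ and $F=N/k+N/m$. Euler's formula gives
$$2=V-E+F\le N\Big(\frac1k+\frac1m-\frac12\Big).$$
Hence either $m=2$, or $(k,m)$ is one of $(3,3)$, $(4,3)$, $(5,3)$, $(3,4)$, $(3,5)$. If $m=2$, take for $Q$ the $k$-gonal prism with black top and bottom. In the other cases take the truncated tetrahedron, octahedron, icosahedron, cube or dodecahedron, respectively.

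A degree $D$ cover of $Q$ has $D$ times as many faces as $Q$, and is isomorphic to $Q$ if $D=1$. So $Q$ is the unique pattern with the fewest faces. ∎

### Higher genus

The theorem fails on surfaces of positive genus [1, §1.4]. Only Step 3 used the sphere, so our proof shows where the obstruction lies. We express this with a tree–cotree decomposition, as in [7].

**Corollary 3.** *Let $P$ be a football pattern on a closed connected oriented surface of genus $g$, and let $R$ be a spanning tree of its graph. Step 2 can be carried out without laying any face across an edge of $R$. Exactly $2g$ edges are then neither in $R$ nor used for laying. The pattern $P$ covers the standard football if and only if these $2g$ edges are intact.*

*Proof.* At any intermediate stage, the edges between laid and unlaid faces form a nonempty subgraph with all degrees even. Such a subgraph is not contained in a tree, so we can always continue across an edge outside $R$. The number of edges left over is $E-(V-1)-(F-1)=2g$.

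If these edges are intact, then all torn edges lie in $R$. They therefore contain no cycle, and Step 4 applies.

Conversely, suppose a covering exists. By Corollary 1 we may compose it with an automorphism of the standard football so that it agrees with $f$ on the initial face. It then agrees with each successive laying, so it equals $f$, and no edge is torn. ∎
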